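# Photonic corrections to ISR in $e^+e^-$ annihilation to all orders and the leptonic tensor at arbitrary photon angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leptonic tensor for $e^+e^-\to\gamma+\gamma^*$, with virtual and soft photonic corrections to all orders, is written in a form valid at every photon angle. Beyond one loop it has so far been available only at angles much larger than $m_e/E$. The tensor is the product of the non-radiative correction factor, a massless tensor and one mass factor per beam. This determines all two-loop terms enhanced by logarithms of the electron mass or of the soft cutoff, also for collinear photons. Apart from the soft factor, the angle-integrated $Q^2$ distribution is shown to be a sum of exactly two powers of $s/m_e^2$. All its logarithmic terms at two loops are obtained, and its three highest logarithms at every order. One non-logarithmic two-loop function, confined to angles of order $m_e/E$, remains uncalculated.

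## 1 Introduction

Dispersive predictions for the muon anomalous magnetic moment and for the running QED coupling need $\sigma(e^+e^-\to\text{hadrons})$ with an accuracy of a few per mille. The radiative return [1,2] provides this cross section at a collider of fixed energy. The effect of initial state radiation (ISR) on the measurement is contained in the leptonic tensor for $e^+e^-\to\gamma\gamma^*$.

Rodrigo, Gehrmann-De Ridder, Guilleaume and Kühn [3] calculated the one-loop virtual and soft corrections to this tensor for photon angles $\theta\gg m_e/E$, where $E$ is the beam energy. The calculation was extended to all angles in [4], and the one-loop mass terms were identified with a universal splitting function in [5]. The massless amplitudes are now known at two loops [6,7] and, in QCD, at three loops [8]. Mass logarithms can be restored by massification [9], which has led to NNLO predictions for tagged photons [10].

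Massification fails for $\theta\lesssim m_e/E$, and the authors of [10] name this as the only restriction on their calculation. Work on the massive two-loop integrals has just begun [11]. The missing region is part of every untagged measurement and of every angle-integrated distribution.

Accordingly, the spectrum with one hard photon is known only with one-loop corrections [12–14]. At higher orders, event generators supply the soft and the leading collinear logarithms [15]. Subleading logarithms are known for the inclusive radiator [16], but there the number of hard photons has been summed over.

In this paper we derive a representation of the tensor, eq. (19), which holds to all orders and uniformly in the angle. It gives all logarithmically enhanced two-loop terms in the collinear region, eq. (23). We then integrate over the angle to all orders, eq. (26), and obtain the two-loop logarithms of the spectrum, eq. (33). As in [3], closed fermion loops are omitted. Their vacuum polarization contribution at NNLO is treated in [10].

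Several ideas are borrowed. Dividing by the form factor to cancel mass singularities underlies massification [9] and is used in this form in [17]. That two-loop logarithms at fixed angles follow from lower orders was stressed in [7]. The massless power law (17) can also be inferred from the known anomalous dimension of splitting amplitudes [18]. To our knowledge, the all-angle formula beyond one loop, the all-order form of the spectrum and its subleading logarithms beyond one loop are new.

## 2 The leptonic tensor at leading order

For $e^+(p_1)+e^-(p_2)\to\gamma^*(Q)+\gamma(k)$ we define

$$
z=\frac{Q^2}{s},\quad x=1-z,\quad y_i=\frac{2k\cdot p_i}{s},\quad m^2=\frac{m_e^2}{s},\quad \tau_i=\frac{y_i}{m^2}.\tag{1}
$$

Then $y_1+y_2=x$, and $\tau_i\ge x$ up to power corrections. We abbreviate

$$
a=\frac\alpha\pi,\quad L=\log\frac{s}{m_e^2},\quad \ell=\log z,\quad \lambda=\mathrm{Li}_2(x),\quad P=\frac{1+z^2}{x}.
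$$

A numerical subscript on a function of $a$ denotes the corresponding coefficient of its expansion in $a$. The value of $z$ is fixed, with $0<z<1$.

With the normalization of [3], the spin-averaged tensor and its trace are written as

$$
L^{\mu\nu}=\frac{(4\pi\alpha/s)^2}{z^2}\,T^{\mu\nu},\qquad
T=\frac12\,T^{\mu\nu}\Big(\frac{Q_\mu Q_\nu}{Q^2}-g_{\mu\nu}\Big).\tag{2}
$$

For small $m$ the Born trace is

$$
T_0=H_0-\frac{2m^2zx^2}{y_1^2y_2^2},\qquad H_0=\frac{1+z^2}{y_1y_2}-2 .\tag{3}
$$

Integration over the hadronic phase space and the photon angle gives

$$
Q^2\frac{d\sigma}{dQ^2}=\frac{4\alpha^3}{3s}R(Q^2)\,\Phi,\qquad
\Phi=\int_{xm^2}^{x/2}dy_1\,T,\tag{4}
$$

where $R$ is the hadronic $R$ ratio and the symmetry under $y_1\leftrightarrow y_2$ has been used. At leading order $\Phi_0=P(L-1)$.

Let $y$ be the smaller of $y_1$ and $y_2$, and let $\tau=y/m^2$. For $y\ll1$, after dropping terms proportional to $Q^\mu$ or $Q^\nu$,

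$$
T_0^{\mu\nu}\simeq-\frac{g_\perp^{\mu\nu}}{y}\Big(P-\frac{2z}{\tau}\Big),\tag{5}
$$

where $g_\perp$ is the metric transverse to the beams. At Born level the mass therefore enters through a factor $1-2z/(P\tau_i)$ for each beam. We now extend this property to all orders.

## 3 Virtual and soft photon corrections to all orders

We work in $D=4-2\varepsilon$ dimensions and set the $\overline{\rm MS}$ scale to $\mu=m_e$. Without fermion loops the coupling is not renormalized. Let $M^\mu$ be the radiative amplitude and $F$ the Dirac form factor. A hat marks the same quantity at $m_e=0$. The unobserved photons carry a total energy below $w\sqrt s$, and terms vanishing with $w$ are dropped. Estimates of remainders hold order by order in $a$ and up to powers of logarithms.

### 3.1 Factorization properties

Three known results are used.

**(a) Soft photons [19].** For $m_e\neq0$ and any kinematics, $M^\mu$ and $F(s)$ are each equal to $e^V$ times a finite quantity. The one-loop function $V$ is the same for both. For small $m$,

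$$
V=\frac{a}{2\varepsilon}(\tilde L-1)+O(\varepsilon^0),\qquad \tilde L=L-i\pi.\tag{6}
$$

Real soft photons multiply both squared amplitudes by the same factor.

**(b) Photons away from the beams [9].** For $\tau_1,\tau_2\gg1$,

$$
F(s)=Z\,\hat F(s),\qquad M^\mu=Z\,\hat M^\mu,\tag{7}
$$

where $Z$ depends only on $a$, $\varepsilon$ and $\mu/m_e$. The relative corrections to the unpolarized tensor are of order $1/\tau$.

**(c) Photons close to a beam [20,5].** For a photon collinear to the electron, with $y\ll1$ and any $\tau$,

$$
M^\mu=\hat F(Q^2)\,Z^{1/2}\;\bar v(p_1)\gamma_\perp^\mu\,\Psi .\tag{8}
$$

Here $\Psi$ is the electron-to-photon matrix element of the electron field, dressed with a light-like Wilson line along the positron direction. Relative corrections are of order $\sqrt y$. Equation (8) also holds at $m_e=0$, with $Z=1$. The positron side follows by charge conjugation.

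Statement (c) is the leading-power factorization of the electromagnetic current, applied to a state with one extra collinear photon. The leading regions consist of a hard vertex, two jets and soft photons. Ward identities move the longitudinal photons from the hard vertex onto Wilson lines, leaving $\hat F(Q^2)$. The positron jet is the same as in the form factor and gives $Z^{1/2}$. Soft photons see only the charge and direction of each jet, and the emitted photon changes neither. Without fermion loops their contribution is scaleless; the all-order cancellation of ultra-collinear regions is discussed in [21].

The Wilson line is invariant under rescaling of its direction vector. Hence $\Psi$ depends on $z$, $k_\perp$ and $m_e$, but not on $s$.

We take (a)–(c) as established at the usual level of perturbative factorization theorems, and derive everything else from them and from published fixed-order results.

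### 3.2 The non-radiative factor

By (a), the ratio $\mathcal R^\mu=M^\mu/F(s)$ is infrared finite, and

$$
T^{\mu\nu}=\Sigma\;\overline{\mathcal R^\mu\mathcal R^{\nu*}},\tag{9}
$$

with the prefactor in (2) removed. Here $\Sigma$ is the virtual plus soft correction factor for $e^+e^-\to\gamma^*$ at the same $s$ and $w$.

Dimensional analysis and (7) give

$$
\log F(s)=\sum_{n\ge1}a^n\big[f_n(\varepsilon)\,e^{-n\varepsilon\tilde L}+j_n(\varepsilon)\big].
$$

By (a), each term with $n\ge2$ is finite for all $\tilde L$. Differentiating with respect to $\tilde L$ shows that $\varepsilon f_n$ is finite. At $\varepsilon=0$ these terms are therefore linear in $\tilde L$. Together with the one-loop form factor this gives

$$
\log F(s)=\frac a2\Big[\frac{\tilde L-1}{\varepsilon}-\frac{\tilde L^2}{2}\Big]+\frac{\gamma(a)}2\,\tilde L+\text{const}+O(\varepsilon).\tag{10}
$$

Real soft emission cancels the pole and the term $L^2$, which leaves

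$$
\Sigma=\mathcal S\,e^{\gamma L+\kappa},\qquad
\mathcal S=\frac{(2w)^\beta e^{-\gamma_E\beta}}{\Gamma(1+\beta)},\qquad \beta=2a(L-1).\tag{11}
$$

The constants follow from [12,13,22]:

$$
\begin{aligned}
\gamma={}&\tfrac32a+\big(\tfrac3{16}-\tfrac32\zeta_2+3\zeta_3\big)a^2\\
&+\tfrac1{32}\big(\tfrac{29}2+18\zeta_2+68\zeta_3+\tfrac{288}5\zeta_2^2-32\zeta_2\zeta_3-240\zeta_5\big)a^3+\dots,\\
\kappa={}&(2\zeta_2-2)a+\big(\tfrac{11}4+\tfrac{51}8\zeta_2-6\zeta_2\log2-\tfrac92\zeta_3-\tfrac{16}5\zeta_2^2\big)a^2+\dots
\end{aligned}\tag{12}
$$

Equation (10) also implies

$$
\left|\frac{F(zs)}{F(s)}\right|^2=e^{-\eta/\varepsilon}\,\big[K\,e^{\eta L}+O(\varepsilon)\big],\qquad
\eta=-a\ell,\qquad K=e^{\gamma\ell-a\ell^2/2}.\tag{13}
$$

The exponent $\eta$ receives no higher-order corrections.

### 3.3 The collinear region

Set $\psi=Z^{-1/2}\Psi$. Equations (7) and (8) give

$$
\mathcal R^\mu=\frac{F(zs)}{F(s)}\;\bar v\gamma_\perp^\mu\psi .
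$$

Since $\mathcal R^\mu$ is finite, (13) shows that $e^{-\eta/2\varepsilon}\psi$ is finite. Both factors can then be evaluated at $\varepsilon=0$.

Summed over the spins of the incoming electron and of the photon, $\psi\bar\psi$ is a $2\times2$ density matrix in helicity space. Parity excludes a longitudinal polarization. A transverse polarization is chirally odd and drops out of the trace with the unpolarized positron. Only the Born structure survives:

$$
T^{\mu\nu}=-g_\perp^{\mu\nu}\;\Sigma\,K\,e^{\eta L}\,\frac{J(z,\tau;a)}{y},\qquad y\ll1.\tag{14}
$$

The function $J$ has no further dependence on $s$, because $\psi$ has none.

Now let $m^2\ll y\ll1$, so that (b) and (c) both apply. Comparing them gives $\psi=\hat\Psi$, the massless splitting amplitude. It conserves the electron helicity, and both photon helicities occur at tree level. Its only scale is $2k\cdot p_2=\tau\mu^2$, so each helicity component has the form

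$$
\hat\Psi=\hat\Psi_{\rm tree}\,\exp\sum_{n\ge1}a^n\,d_n(z,\varepsilon)\,\tau^{-n\varepsilon}.\tag{15}
$$

Finiteness of $e^{-\eta/2\varepsilon}\hat\Psi$ requires $a\,d_1=\eta/(2\varepsilon)+O(1)$, and requires every $d_n$ with $n\ge2$ to be finite. As $\varepsilon\to0$, the only dependence on $\tau$ left in the exponent is

$$
\frac{\eta}{2\varepsilon}(\tau^{-\varepsilon}-1)\to-\frac\eta2\log\tau .
$$

There is therefore a function $\mathcal P(z;a)=P+O(a)$ such that

$$
J=\tau^{-\eta}\,\big[\mathcal P(z;a)+\Delta(z,\tau;a)\big],\qquad \Delta=O(1/\tau)\ \text{ for }\tau\to\infty.\tag{16}
$$

Define the massless tensor

$$
H^{\mu\nu}=\frac{\overline{\hat M^\mu\hat M^{\nu*}}}{|\hat F(s)|^2},
$$

with the same normalization as in (9), and let $H$ be its trace. By (7) it equals $T^{\mu\nu}/\Sigma$ for $\tau\gg1$. It is thus finite and independent of $m$ and $w$. Using $e^{\eta L}\tau^{-\eta}=y^{-\eta}$ in (14) and (16), we find

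$$
H^{\mu\nu}\simeq-g_\perp^{\mu\nu}\,K\,\mathcal P\;y^{-1-\eta},\qquad y\to0.\tag{17}
$$

The corrections thus turn the angular distribution $d\theta^2/\theta^2$ into $d\theta^2/(\theta^2)^{1+\eta}$.

### 3.4 The tensor at all angles

Introduce the mass factor

$$
r(z,\tau;a)=1+\frac{\Delta(z,\tau;a)}{\mathcal P(z;a)}.\tag{18}
$$

The main result is

$$
\boxed{\;T^{\mu\nu}=\Sigma(L,w)\;H^{\mu\nu}(y_1,y_2)\;r(z,\tau_1)\,r(z,\tau_2)\;}\tag{19}
$$

Here $H^{\mu\nu}$ is evaluated for massless momenta with the same $y_1$, $y_2$ and photon azimuth. Relative to the Born trace, the error vanishes like a power of $m$, uniformly in the photon angle.

To show this, divide the angular range at $y=m$.

- For $y>m$, both $\tau_i$ exceed $1/m$. By (b), $T^{\mu\nu}=\Sigma H^{\mu\nu}$ up to relative terms $O(m)$. By (16), both mass factors are $1+O(m)$.
- For $y<m$, the mass factor of the distant beam is $1+O(m^2)$. By (17), the right-hand side of (19) is $-g_\perp^{\mu\nu}\,\Sigma K y^{-1-\eta}(\mathcal P+\Delta)$ up to relative terms $O(\sqrt m)$. By (14) and (16), the left-hand side has the same value to the same accuracy.

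## 4 The tensor at one and two loops

The tensor $H^{\mu\nu}$ is given at one loop in [3,4]. At two loops it is the photonic part of the hard tensor of [7], divided by the squared hard form factor in the same scheme. Its three-loop term follows from the $C_F^3$ part of [8]. It remains to determine $\mathcal P$ and $\Delta$.

The one-loop results of [3,4] give (appendix A)

$$
\mathcal P_1=P\lambda+\frac z2,\qquad
\Delta_0=-\frac{2z}\tau,\qquad
\Delta_1=-\frac{2z}\tau\,(\ell\log\tau+2\lambda)+U(\tau),\tag{20}
$$

where

$$
\begin{aligned}
U(\tau)={}&\frac{z+(1-3z)\log\tau}{2(1-\tau)}+\frac{z\,\tau\log\tau}{2(1-\tau)^2}
-\frac z\tau\,\mathcal D(\tau)-\frac x\tau\Big[1-\log\tau+\frac{\mathcal D(\tau)}\tau\Big],\\
\mathcal D(\tau)={}&\mathrm{Li}_2(1-\tau)-\zeta_2 .
\end{aligned}\tag{21}
$$

The function $U$ is regular at $\tau=1$.

The coefficient $\mathcal P_2$ is a massless quantity and can be taken from the $q\to qg$ splitting amplitudes of Badger and Glover [23]. Let $C_+(\xi)$ and $C_-(\xi)$ be the coefficients of $1/N^2$ in their finite two-loop remainders, for equal and opposite quark and gluon helicities. These are given in eq. (4.24) of [23] and in the equation following it. We write $\xi$ for the gluon momentum fraction, called $w$ there.

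The photonic part is obtained by setting $\alpha_s\to\alpha$ and $1/N\to-2$ in the terms of highest order in $1/N$. For these terms eq. (3.7) of [23] reduces to

$$
r_S^{(2)}=\tfrac12\big(r_S^{(1)}\big)^2+4C_\pm ,
$$

in an expansion in $\alpha/2\pi$.

In the continuation to annihilation, $s$ and $Q^2$ remain positive and $\xi$ becomes $-x/z$. The two ways of passing $\xi=0$ give complex conjugate values, so the real part is unambiguous. The squared tree amplitudes carry the weights $z^2/x$ and $1/x$. The photonic one-loop amplitudes of [23] give

$$
d_1^\pm=\tfrac12\,(-\ell/\varepsilon+\lambda+\delta_\pm),\qquad \delta_+=\frac{x}{2z},\quad\delta_-=0 .
$$

It follows that

$$
\mathcal P=\frac{z^2}{x}\,e^{a(\lambda+x/2z)+2a^2\mathrm{Re}\,C_+}+\frac1x\,e^{a\lambda+2a^2\mathrm{Re}\,C_-}+O(a^3).
$$

The first order reproduces $\mathcal P_1$. The second order is

$$
\mathcal P_2=\frac P2\lambda^2+\frac z2\lambda+\frac x8+\frac2x\,\mathrm{Re}\Big[z^2C_+\Big(-\frac xz\Big)+C_-\Big(-\frac xz\Big)\Big].\tag{22}
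$$

Alternatively, $\mathcal P_2$ can be read off, through (17), from the small-angle asymptotics supplied with [7].

For $y\ll1$ and any $\tau$, the two-loop term of the tensor is now

$$
\begin{aligned}
\Big[\frac{T^{\mu\nu}}{\mathcal S}\Big]_2=-\frac{g_\perp^{\mu\nu}}y\Big\{&\big(\tfrac12\Omega_1^2+\Omega_2\big)\Big(P-\frac{2z}\tau\Big)
+\Omega_1(\mathcal P_1+\Delta_1)+\mathcal P_2+\Delta_2\Big\},
\end{aligned}\tag{23}
$$

with

$$
\Omega_1=\tfrac32(L+\ell)+\ell\log y-\tfrac12\ell^2+\kappa_1,\qquad
\Omega_2=\gamma_2(L+\ell)+\kappa_2 .
$$

The only quantity not determined here is $\Delta_2(z,\tau)$. It is independent of $s$ and $w$ and falls off like $1/\tau$. It therefore produces no logarithm of $m$ or $w$ at this order, before or after angular integration. By contrast, using the massified tensor at all angles amounts to setting $r=1$, which misses two-loop terms of order $a^2L^2$ inside the collinear cone.

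Two tests of the derivation are available at this point.

- The one-loop mass terms of [4] contain $L$ explicitly. This dependence must cancel in $\Delta_1$, and it does (appendix A).
- The functions $C_\pm$ are finite and independent of the collinear invariant, as the argument following (15) requires.

## 5 Resummation of the $Q^2$ distribution

Write the massless trace as

$$
H=K\big[\mathcal P\,y^{-1-\eta}+G(y)\big].
$$

The corrections of relative order $\sqrt y$ to (17) are odd in the azimuth and are absent from the trace. Hence $G$ is at most logarithmic at $y=0$.

In the range of (4) the second mass factor is $1+O(m^2)$, and the integrand is

$$
T=\Sigma K\Big[G+\mathcal P\,y^{-1-\eta}+y^{-1-\eta}\Delta+G\,\frac{\Delta}{\mathcal P}\Big].
$$

The last term integrates to $O(m^2)$. In the first term the lower limit can be moved to zero, and in the third the upper limit can be moved to infinity. Both changes are also $O(m^2)$. We define two functions that are independent of $m$:

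$$
h=\int_0^{x/2}dy\,G-\mathcal P\int_{x/2}^x dy\,y^{-1-\eta},\tag{24}
$$

$$
c=\int_x^\infty\frac{d\tau}\tau\Big(\frac x\tau\Big)^{\eta}\Delta .\tag{25}
$$

The remaining integral is

$$
\int_{xm^2}^{x}dy\,y^{-1-\eta}=x^{-\eta}\,\frac{e^{\eta L}-1}{\eta}.
$$

We obtain, to all orders,

$$
\boxed{\;\Phi=\Sigma\,K\left\{h+x^{-\eta}\left[\mathcal P\,\frac{e^{\eta L}-1}\eta+c\,e^{\eta L}\right]\right\}}\tag{26}
$$

By (11), $\Phi/\mathcal S$ is a linear combination of $(s/m_e^2)^\gamma$ and $(s/m_e^2)^{\gamma+\eta}$. Equivalently,

$$
(\partial_L-\gamma)(\partial_L-\gamma-\eta)\,\frac\Phi{\mathcal S}=0 .\tag{27}
$$

Suppose instead that the photon lies within an angle $\theta_0$ of either beam, with $m\ll\theta_0\ll1$. The upper limit is then $y=x\theta_0^2/4$, and the integral of $G$ is power suppressed:

$$
\Phi_{\rm cone}=\Sigma\,K\,x^{-\eta}\left[\mathcal P\,\frac{e^{\eta L}-(\theta_0^2/4)^{-\eta}}\eta+c\,e^{\eta L}\right].\tag{28}
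$$

The lowest coefficients are $h_0=-x$ and $c_0=-2z/x$. The one-loop coefficients are calculated in appendix B:

$$
\begin{aligned}
c_1={}&\frac{1-2z+4z^2}{2x}(\lambda+\ell\log x)-\frac{2z}x\,(2\ell+\ell\log x+2\lambda)\\
&+z\log^2x+4z\zeta_2-\frac12,
\end{aligned}\tag{29}
$$

$$
\begin{aligned}
h_1={}&W-\frac{3-z}2(\lambda+\ell\log x)+\frac{1+z}4\ell^2+\frac{1-2z}x\,\ell+x\log x-1,\\
W={}&\frac{2z^2}xS_{1,2}(x)+(1+z)\big[2\,\mathrm{Li}_3(x)-\lambda\log x\big]\\
&+P\Big[\lambda\ell+\frac12\ell^2\log x-\frac16\ell^3\Big],
\end{aligned}\tag{30}
$$

where $S_{1,2}$ is the Nielsen polylogarithm.

In $\Phi/\mathcal S$, the coefficient of $a^nL^{n+1-k}$ involves $\mathcal P$ and $\kappa$ through order $a^k$, $h$ and $c$ through order $a^{k-1}$, and $\gamma$ through order $a^{k+1}$. All of these have been given for $k\le2$. The three highest powers of $L$ are thus determined at every order.

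For the fixed-order expansion, set $\Phi=\Sigma\,(\phi_0+a\phi_1+a^2\phi_2+\dots)$ and

$$
\begin{aligned}
\nu&=\ell\big(\tfrac32+\log x-\tfrac12\ell\big),\\
A_1&=\mathcal P_1+\nu P,\\
A_2&=\mathcal P_2+\nu\mathcal P_1+\big(\tfrac12\nu^2+\gamma_2\ell\big)P .
\end{aligned}\tag{31}
$$

Then $\phi_0=P(L-1)$, and

$$
\begin{aligned}
\phi_1={}&-\frac12P\ell L^2+\Big(A_1+\frac{2z}x\ell\Big)L+W-\frac{2+6z-3z^2}{2x}(\lambda+\ell\log x)\\
&+\frac{3+z^2}{4x}\ell^2-\frac{1+12z+3z^2}{2x}\ell+z\log^2x+x\log x+4z\zeta_2-\frac32 .
\end{aligned}\tag{32}
$$

This provides a stringent test. Blümlein, De Freitas, Raab and Schönwald obtained the virtual correction to hard photon emission in a direct massive calculation [13]. In their notation, $\phi_1$ must equal

$$
\frac1{16}\big(T_2^{V_1H_1}-T_1^{V_1}T_1^{H_1}\big),
$$

with the terms given in their eqs. (25)–(27) and (78). The two expressions agree term by term, including the part without $L$.

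The new two-loop result is

$$
\boxed{\begin{aligned}
\phi_2={}&\frac16P\ell^2L^3-\Big(\frac12\ell A_1+\frac zx\ell^2\Big)L^2\\
&+\Big(A_2-\ell\,c_1+\frac{2z}x\,\ell\,\nu\Big)L+O(L^0)
\end{aligned}}\tag{33}
$$

The term without $L$ requires $h_2$, which is an integral of the known massless tensor, and $c_2$, which requires $\Delta_2$.

The subleading terms are relevant at the per mille level. At $\sqrt s=10.6$ GeV and $\sqrt{Q^2}=0.775$ GeV one has $L\simeq19.9$ and $\ell\simeq-5.2$. The $L^3$ and $L^2$ terms of $a^2\phi_2$ then amount to $+1.0\%$ and $-0.6\%$ of $\phi_0$. The unknown $c_2$ enters with the relative weight $a^2/\phi_0\simeq3\cdot10^{-7}$.

## 6 Conclusions

The virtual and soft photonic corrections to the ISR leptonic tensor have been reduced, at all angles and all orders, to the product (19). This extends the two-loop tensor into the collinear region, with every logarithm of $m_e$ and of the soft cutoff included. The $Q^2$ distribution takes the closed form (26). Its logarithmic terms are now known one order beyond [12,13], and its three highest logarithms at every order.

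The NNLO calculation at $\theta\sim m_e/E$ is not yet complete, since we have not calculated $\Delta_2(z,\tau)$. For an experiment that does not resolve such angles, only the integral $c_2(z)$ is needed. Additional hard photons and closed fermion loops must be added separately.

## Appendix A: One-loop coefficients

The contracted tensor of [3], divided by $\Sigma$, has the one-loop term

$$
H_1=\tfrac32\ell H_0+2g(y_1,y_2)+2g(y_2,y_1),
$$

where

$$
\begin{aligned}
g={}&\frac{1+(1-y_2)^2}{2y_1y_2}\Lambda(y_1)+\Big[1-\frac{y_1-2y_2}{2(1-y_2)}-\frac{y_1y_2}{4(1-y_2)^2}\Big]\log\frac{y_1}z\\
&+\frac{1-2z}{2x^2}\ell-\frac1{2x}+\frac1{4(1-y_1)}+\frac{1-y_2}{4y_1},\\
\Lambda(y)={}&\mathrm{Li}_2(-y/z)-\mathrm{Li}_2(-x/z)+\log(z+y)\log(y/z).
\end{aligned}
$$

One has $\Lambda(x)=0$ and $\Lambda=\Lambda_c+\varphi$, with

$$
\Lambda_c=\ell\log y-\tfrac12\ell^2+\lambda,\qquad
\varphi(y)=\int_0^y du\,\frac{\log(u/z)}{z+u}.
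$$

For $y\to0$ this gives $yH_1\simeq P(\tfrac32\ell+\Lambda_c)+z/2$. Equation (17) gives instead

$$
yH_1\simeq P\big(\tfrac32\ell-\tfrac12\ell^2+\ell\log y\big)+\mathcal P_1 .
$$

Comparison yields $\mathcal P_1$ in (20).

The mass terms of [4] (section 3 and appendix A there) give, for $y\ll1$,

$$
y\Big[\frac T\Sigma-H\Big]_1=-\frac{3z}\tau\ell-\frac z\tau\big[\ell(4\log\tau-2L-\ell)+4\lambda\big]+U(\tau).
$$

By (19), the left-hand side equals

$$
-\frac{2z}\tau\Big(\frac32\ell-\frac12\ell^2+\ell\log\tau-\ell L\Big)+\Delta_1 .
$$

The terms containing $L$ cancel, and $\Delta_1$ in (20) follows.

## Appendix B: Angular integrals

### B.1 The collinear integral

Expanding (25) gives

$$
c_1=\int_x^\infty\frac{d\tau}\tau\Big[\Delta_1+\ell\log\frac\tau x\,\Delta_0\Big]
=-\frac{2z}x\big[\ell(2+\log x)+2\lambda\big]+\int_x^\infty\frac{d\tau}\tau\,U .
$$

Using $\mathcal D'=\log\tau/(1-\tau)$ and integrating by parts where necessary, we find

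$$
\begin{aligned}
&\int_x^\infty\frac{d\tau}\tau\Big[\frac1{1-\tau}+\frac{\tau\log\tau}{(1-\tau)^2}\Big]=-\frac{\log x}z,\\
&I\equiv\int_x^\infty\frac{d\tau\,\log\tau}{\tau(1-\tau)}=-\mathrm{Li}_2(z)-\frac12\log^2x-\zeta_2,\\
&\int_x^\infty d\tau\,\frac{1-\log\tau}{\tau^2}=-\frac{\log x}x,\\
&\int_x^\infty d\tau\,\frac{\mathcal D}{\tau^2}=\frac{\mathcal D(x)}x+I,\\
&\int_x^\infty d\tau\,\frac{\mathcal D}{\tau^3}=\frac{\mathcal D(x)}{2x^2}+\frac{1+\log x}{2x}+\frac I2 .
\end{aligned}
$$

Hence

$$
\int_x^\infty\frac{d\tau}\tau\,U=-\frac12-2zI-\frac{1+2z}{2x}\,\mathcal D(x).
$$

Inserting $\mathrm{Li}_2(z)=\zeta_2-\lambda-\ell\log x$ gives (29).

### B.2 The massless integral

The one-loop term of $H/K$ is $2g(y_1,y_2)+2g(y_2,y_1)+\tfrac12\ell^2H_0$. The two terms containing $g$ combine into one integral over $0<y<x$, so (24) becomes

$$
h_1=-\frac x2\ell^2+\int_0^xdy\,\Big[2g(y,x-y)-\frac{P\Lambda_c+z/2}y\Big].
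$$

With $v=z+y$, partial fractioning turns the integrand into

$$
\begin{aligned}
&P\frac\varphi y+\frac2x\,\frac\Lambda{x-y}-\Lambda+\frac12\Big(\frac{3+z}v+\frac z{v^2}-1\Big)\log\frac yz\\
&\qquad+\frac{1-2z}{x^2}\ell-\frac1x+\frac1{2(1-y)}+\frac12 .
\end{aligned}
$$

The second line integrates to $(1-2z)\ell/x-1-\ell/2+x/2$.

Set $b=x/z$. Then $\varphi(x)=\tfrac12\ell^2-\ell\log x-\lambda$ and $\Lambda'=\ell/y+\log(y/z)/v$. Integration by parts gives

$$
\begin{aligned}
&\int_0^x\frac{dy}y\,\varphi=2\,\mathrm{Li}_3(-b)-\log b\;\mathrm{Li}_2(-b),\\
&\int_0^xdy\,\Lambda=x-x\log x+z\,\varphi(x),\\
&\int_0^xdy\,\Big(\frac{3+z}v+\frac z{v^2}-1\Big)\log\frac yz=x+\ell+(3+z)\,\varphi(x).
\end{aligned}
$$

In the remaining integral we integrate by parts and substitute $y=x(1-t)$:

$$
\begin{aligned}
\int_0^x\frac{dy\,\Lambda}{x-y}&=-\zeta_2\ell+\int_0^1\frac{x\,dt}{1-xt}\,\log t\,\big[\log b+\log(1-t)\big]\\
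&=2\,\mathrm{Li}_3(x)-S_{1,2}(x)-\lambda\log x .
\end{aligned}
$$

The last step uses

$$
\int_0^1\frac{x\,dt}{1-xt}\log t\,\log(1-t)=2\,\mathrm{Li}_3(x)-S_{1,2}(x)-\ell\lambda+\zeta_2\ell,
$$

which follows by expanding in $x$. Finally, the identities

$$
\mathrm{Li}_2(-b)=-\lambda-\tfrac12\ell^2,\qquad
\mathrm{Li}_3(-b)=S_{1,2}(x)-\mathrm{Li}_3(x)+\ell\lambda+\tfrac16\ell^3
$$

bring the sum to the form (30).

## References

1. S. Binner, J.H. Kühn, K. Melnikov, Phys. Lett. B 459 (1999) 279.
2. R. Aliberti et al., arXiv:2410.22882.
3. G. Rodrigo, A. Gehrmann-De Ridder, M. Guilleaume, J.H. Kühn, Eur. Phys. J. C 22 (2001) 81, hep-ph/0106132.
4. J.H. Kühn, G. Rodrigo, hep-ph/0204283.
5. T. Engel, A. Signer, Y. Ulrich, JHEP 04 (2022) 097, arXiv:2112.07570.
6. L.W. Garland, T. Gehrmann, E.W.N. Glover, A. Koukoutsakis, E. Remiddi, Nucl. Phys. B 642 (2002) 227; S. Badger, J. Kryś, R. Moodie, S. Zoia, JHEP 11 (2023) 041.
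7. V.S. Fadin, R.N. Lee, JHEP 11 (2023) 148, arXiv:2308.09479.
8. T. Gehrmann, P. Jakubčík, A. von Manteuffel, C.C. Mella, L. Tancredi, arXiv:2611.15836.
9. A.A. Penin, Nucl. Phys. B 734 (2006) 185; A. Mitov, S. Moch, hep-ph/0612149; T. Becher, K. Melnikov, JHEP 06 (2007) 084.
10. Y. Fang, S. Gündogdu, S. Kollatzsch, M. Rocco, A. Signer, Y. Ulrich, arXiv:2610.09680.
11. M. Pozzoli, W.J. Torres Bobadilla, arXiv:2607.03343.
12. F.A. Berends, W.L. van Neerven, G.J.H. Burgers, Nucl. Phys. B 297 (1988) 429; erratum B 304 (1988) 921.
13. J. Blümlein, A. De Freitas, C.G. Raab, K. Schönwald, Nucl. Phys. B 956 (2020) 115055, arXiv:2003.14289.
14. S. Jadach, M. Melles, B.F.L. Ward, S.A. Yost, hep-ph/0109279; A.B. Arbuzov, E.S. Scherbakova, arXiv:0706.2984.
15. S. Jadach, B.F.L. Ward, Z. Wąs, Comput. Phys. Commun. 130 (2000) 260; E. Budassi et al., arXiv:2601.19530; *Soft-photon resummation with leading-logarithmic collinear accuracy to all orders*, arXiv:2612.27148.
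16. J. Ablinger, J. Blümlein, A. De Freitas, K. Schönwald, Nucl. Phys. B 955 (2020) 115045.
17. A. Price, arXiv:2610.28283.
18. T. Becher, M. Neubert, JHEP 06 (2009) 081.
19. D.R. Yennie, S.C. Frautschi, H. Suura, Ann. Phys. 13 (1961) 379.
20. J.C. Collins, *Sudakov form factors*, hep-ph/0312336; I. Feige, M.D. Schwartz, Phys. Rev. D 90 (2014) 105020.
21. M. Schnubel, J. Schoenleber, R. Szafron, arXiv:2604.02859.
22. S. Moch, J.A.M. Vermaseren, A. Vogt, JHEP 08 (2005) 049.
23. S.D. Badger, E.W.N. Glover, JHEP 07 (2004) 040, hep-ph/0405236.
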